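\documentclass[11pt, a4paper]{amsart}
\usepackage[margin = 2.7cm]{geometry}
\usepackage{amsmath, amssymb, mathtools}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}{Lemma}
\newtheorem{pp}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dt}{\partial_t}
\newcommand{\ddt}{\partial_t^2}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\dfp}{\dot{\mathfrak{p}}}
\newcommand{\bO}{\bar{\Omega}}
\newcommand{\pO}{\partial\Omega}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mX}{\mathcal{X}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\mK}{\mathcal{K}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bbeta}{\boldsymbol{\beta}}
\newcommand{\vep}{\varepsilon}
\newcommand*\diff{\mathop{}\!\mathrm{d}}
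\DeclareMathOperator{\dist}{dist}

\title[H\"older stability for the strongly damped Westervelt equation]{H\"older stability for the strongly damped Westervelt equation from a single boundary measurement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the stable recovery of the sound speed, the nonlinear coefficient, the diffusivity and a potential in the strongly damped Westervelt equation with vanishing initial conditions.
We construct one Dirichlet input of slowly growing amplitude whose Neumann response determines all four coefficients with H\"older stability. Under smoothness bounds, every exponent less than one is attained.
No geometric condition is imposed on the medium.
If the domain is strictly convex and the medium is homogeneous near the boundary, it suffices to observe on an arbitrary open subset of the boundary.
In contrast, we prove that the recovery from the whole small-data Dirichlet-to-Neumann map is exponentially unstable.
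The stability proof uses a large static pressure to make the equation almost inviscid on a slow time scale, together with the nonlinear interaction of Gaussian beams.
\end{abstract}

\maketitle

\section{Introduction}
Nonlinear ultrasound in a viscous medium is commonly described by the Westervelt equation with a strong damping term.
This term makes the equation parabolic, and the associated inverse boundary problems are expected to be exponentially ill-posed, see \cite{KR}.
We show that this expectation is correct for small data, but that the nonlinearity restores H\"older stability once the amplitude is allowed to grow.

Let $n\ge2$ and let $\Omega\subset\R^n$ be a bounded connected open set with smooth boundary. We consider
\begin{equation}\label{eq_nl}
\begin{aligned}
\ddt(\alpha u-\beta u^2)-\Delta u-\nabla\cdot(b\nabla\dt u)+qu&=0 &&\text{in }(0,\infty)\times\Omega,\\
u&=h &&\text{on }(0,\infty)\times\pO,\\
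u=\dt u&=0 &&\text{at }t=0.
\end{aligned}
\end{equation}
Here $\alpha^{-1/2}$ is the sound speed, $\beta$ is the nonlinear coefficient, $b$ measures the diffusivity of sound and $q$ is a potential.
All four depend on $x$ only, and we call $\fc=(\alpha,\beta,b,q)$ a medium.
By a solution we mean a real function of class $C^3$ up to the boundary with $\alpha-2\beta u>0$.
There is at most one. When it exists, we set
\[
\Lambda_{\fc}(h)=\partial_\nu u|_{(0,\infty)\times\pO}.
\]

Li and Zhang \cite{LZ} proved that for $\alpha=b=1$ and convex $\Omega$, the values of $\Lambda_\fc$ on small data determine $q$ and $\beta$, which may also depend on time.
Their proof uses solutions of size $e^{\rho^2t-\rho\omega\cdot x}$ with $\rho\to\infty$, which amplify errors in the data exponentially.
We ask whether this loss can be avoided.

\subsection*{Main results}
Let $r_0$ be a sufficiently large integer depending only on $n$.
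For $R\ge1$, let $\mathcal C_R$ be the set of real media $\fc\in C^\infty(\bO)^4$ with
\[
\|\fc\|_{C^{r_0}(\bO)}\le R,\qquad \alpha,\beta,b\ge 1/R,\qquad q\ge0 .
\]
We observe on a nonempty open set $\Gamma\subset\pO$, in one of the following two settings.
\begin{itemize}
\item[(F)] $\Gamma=\pO$. There are no further assumptions.
\item[(P)] $\Gamma$ is arbitrary and $\Omega$ is convex, with positive definite second fundamental form. The class $\mathcal C_R$ is restricted to the media that equal a fixed constant vector outside a fixed compact set $K\subset\Omega$.
\end{itemize}

\begin{thm}\label{thm1}
Let $n\ge2$ and $R\ge1$, and assume (F) or (P).
There is a smooth input
\[
h(t,x)=-A(t)+h'(t,x),\qquad 0\le A(t)\le C(1+t)^{1/2},\quad |h'|\le1,
\]
with $h'$ supported in $(0,\infty)\times\Gamma$, which has the following properties.
\begin{itemize}
\item[(i)] For every $\fc\in\mathcal C_R$, the problem \eqref{eq_nl} has a solution for all $t>0$.
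\item[(ii)] For every $\vep\in(0,1)$ there is an integer $M$ such that, for all $T\ge1$ and all $\fc^{(1)},\fc^{(2)}\in\mathcal C_R$ with $\|\fc^{(j)}\|_{C^M(\bO)}\le R'$,
\begin{equation}\label{est_main}
\|\fc^{(1)}-\fc^{(2)}\|_{L^\infty(\Omega)}
\le C\Big(\|\Lambda_{\fc^{(1)}}(h)-\Lambda_{\fc^{(2)}}(h)\|_{L^2((0,T)\times\Gamma)}^{1-\vep}+T^{-1/\vep}\Big).
\end{equation}
\end{itemize}
Here $R'$ is arbitrary. The constant in \eqref{est_main} depends on $R'$ and $\vep$, but not on $T$ or on the two media. The input $h$ does not depend on $\vep$, $M$ or $R'$.
\end{thm}

Thus, at noise level $\delta$, one experiment of duration $\delta^{-\vep}$ and amplitude $O(\delta^{-\vep/2})$ determines the medium up to an error $O(\delta^{1-\vep})$.
The two media need not be close, and no simplicity, foliation or non-trapping condition is imposed.
The noise may even grow faster than the signal. Indeed, fix any $l\ge0$ and let
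\[
\delta_*=\|(1+t)^{-l}(\Lambda_{\fc^{(1)}}(h)-\Lambda_{\fc^{(2)}}(h))\|_{L^2((0,\infty)\times\Gamma)}\le1 .
\]
The choice $T=\delta_*^{-\vep}$ in \eqref{est_main} gives the bound $C\delta_*^{(1-\vep)(1-l\vep)}$.

The mechanism is a scaling.
Let $w$ solve $(-\Delta+q)w=0$ with $w=1$ on $\pO$. For large $\rho$ put $u=\rho^2(-w+V(t/\rho,x))$. Then the equation becomes
\begin{equation}\label{eq_scaled}
(2\beta w+\rho^{-2}\alpha)\ddt V-\Delta V-\rho^{-1}\nabla\cdot(b\nabla\dt V)+qV=\beta\ddt(V^2).
\end{equation}
The viscosity is now of size $\rho^{-1}$, and waves whose frequency is a small power of $\rho$ cross the domain almost undamped.
We show that the state $-\rho^2w$ can be reached from rest in a time polynomial in $\rho$.
The damping brings the medium back to this state after each probing signal, so polynomially many signals fit into one input.
We then prove a H\"older estimate for the third-order linearization of \eqref{eq_scaled}, linearized once more in the coefficients.
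This step uses only rays close to a shortest path to the boundary, which is why no geometric condition appears.

The second result shows that small data cannot give such an estimate, even with all inputs, the whole boundary and infinite observation time. Throughout the paper, $k=n+5$.

\begin{thm}\label{thm2}
Let $\fc_0$ be a constant medium with positive entries, let $\mathfrak e$ be any of the four coordinate vectors of $\R^4$, let $B_0\Subset\Omega$ be a ball and let $M>r_0$.
There are $c,C>0$ and real functions $\psi_j\in C_0^\infty(B_0)$ with
$\|\psi_j\|_{C^M}\le C$ and $\|\psi_j\|_{L^\infty}=j^{-M}$ such that, for all large $j$,
\[
\|\Lambda_{\fc_0+\psi_j\mathfrak e}(h)-\Lambda_{\fc_0-\psi_j\mathfrak e}(h)\|_{L^\infty((0,\infty)\times\pO)}\le Ce^{-cj}\|h\|_{C^{2k}(\R\times\pO)}
\]
whenever $h$ vanishes for $t\le0$ and $\|h\|_{C^{2k}(\R\times\pO)}\le c$.
\end{thm}

Hence no modulus of continuity for the small-data problem is $o(|\log\delta|^{-M})$ under a $C^M$ bound, even if three of the four coefficients are known.
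For the proof, we rotate an oscillating perturbation and show that the data depend holomorphically on the angle.
The same argument shows that \eqref{est_main} fails for the linear equation, see Remark \ref{rm_linear}.

We point out the limits of Theorem \ref{thm1}.
Unlike in \cite{LZ}, the coefficients are independent of time and $\beta$ is positive.
The constants come partly from compactness arguments and are not explicit.
Finally, the Westervelt equation is derived for moderate pressures. The theorem concerns the information carried by the equation, and makes no claim about its physical accuracy at large amplitude.

For strongly damped equations, the earlier work on boundary measurements is mainly about uniqueness.
Linearized uniqueness from few measurements is proved in \cite{KR,RK}.
The sound speed, diffusivity and nonlinearity are determined from time-periodic Cauchy data in \cite{AP}, and periodic waves of high frequency and large amplitude are considered in \cite{AP2}.
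For linear strongly damped equations see \cite{LZ2,QFYZ}.
Lipschitz stability is known for a source problem when the solution is also measured in the interior at one time \cite{IY}.
H\"older estimates from boundary data are known for hyperbolic models.
Wendels \cite{Wen} obtained one for the Westervelt equation with $b=0$ near a sound speed satisfying a foliation condition, following the uniqueness result of \cite{AUZ}.
The Jordan--Moore--Gibson--Thompson equation is treated in \cite{FQZZ}, with known sound speed and diffusivity and again under a foliation condition.
We know of no earlier H\"older estimate for general variable coefficients of \eqref{eq_nl} with $b>0$ from lateral data alone.
Exponential instability was discovered by Mandache \cite{Man} for the Schr\"odinger equation, where angular oscillations also appear. See \cite{KRS} for a general theory.

Several of our tools are taken from other works.
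Linearization at a nonzero solution goes back to Isakov \cite{Isa}, and multi-fold linearization to \cite{KLU}.
Three nearly parallel incoming waves and one outgoing wave are used in \cite{CLOP} and, with Gaussian beams, in \cite{FO}.
Waves generated by products of Gaussian beams are computed for a quadratic nonlinearity in \cite{LLPT}, and finite differences are used for stability in \cite{LLPMT}.
The passage from a linearized estimate to a nonlinear one by interpolation follows \cite{StU}.
Packing many experiments into one input is a known device for uniqueness, see for instance \cite{KLLY}.

The plan of the paper is the following.
Section \ref{sec_well} constructs $h$ and proves part (i) of Theorem \ref{thm1}.
Section \ref{sec_prelim} extracts linearized data from the measurement.
Section \ref{sec_goc} computes the interaction of Gaussian beams, and Section \ref{sec_lin} deduces the linearized estimate.
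The proof of Theorem \ref{thm1} is completed in Section \ref{sec_single}, and Theorem \ref{thm2} is proved in Section \ref{sec_inst}.
Two estimates for linear problems are proved in the Appendix.

\section{The global well-posedness}\label{sec_well}
Unless stated otherwise, the positive constants $c,C$ are uniform over $\mathcal C_R$ and independent of all large parameters.
The letters $N$ and $r$ denote an exponent and a number of derivatives that depend only on $n$.
They are increased finitely many times, and $r_0$ is chosen at the end.

\subsection{Perturbations of a static state}
Write $L=-\Delta+q$ and $B=-\nabla\cdot b\nabla$, and let $Lw=0$, $w|_{\pO}=1$.
The maximum principle and elliptic regularity give
\begin{equation}\label{eq_w}
c\le w\le1,\qquad \|w\|_{C^{r_0}}\le C,\qquad
\|w^{(1)}-w^{(2)}\|_{C^l}\le C\|q^{(1)}-q^{(2)}\|_{C^l}\quad(0\le l\le r_0).
\end{equation}
For a constant $A\ge0$ let
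\[
P_A=(\alpha+2A\beta w)\ddt+L+B\dt .
\]
Then $u=-Aw+v$ solves the equation in \eqref{eq_nl} exactly when $P_Av=\beta\ddt(v^2)$. We consider
\begin{equation}\label{eq_v}
P_Av=\beta\ddt(v^2)+F,\qquad v|_{\R\times\pO}=f,\qquad v=0\text{ for }t\le0 .
\end{equation}
Suppose that $v_1,v_2$ are real $C^3$ solutions with $\alpha+2A\beta w-2\beta v_j>0$, whose data agree for $t<t_1$.
Their difference $d$ solves $\ddt(\tilde md)+Ld+B\dt d=0$ for $t<t_1$, with a positive $\tilde m\in C^3$.
Multiplying by $\dt d$ and using Gr\"onwall's inequality, we get $d=0$ for $t<t_1$.
This also proves uniqueness for \eqref{eq_nl}.

We use the spaces
\[
X^l=\bigcap_{j=0}^lH^{l-j}(\R;H^{2j}(\Omega)),\qquad X=X^k,\qquad Y=(1+\dt)X^{k-1}.
\]
After extension in $x$, the space $X$ corresponds to the Fourier weight $(1+|\tau|+|\xi|^2)^k$, whose reciprocal is square integrable.
So $X$ is an algebra. It embeds in $C^3$, since $k>3+(n+1)/2$.
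The operators $\ddt$, $\partial_x^\gamma$ and $\dt\partial_x^\gamma$ with $|\gamma|\le2$ map $X$ to $Y$.

Fix a partition of unity $\zeta_l(t)=\zeta_0(t-l)$, $l\in\mathbb Z$, with $\zeta_0\in C_0^\infty((-1,1))$.
For $0\le\sigma\le1$, let $X_\sigma$ be the space of functions supported in $t\ge0$ with
\[
\|v\|_{X_\sigma}=\sup_le^{\sigma l}\|\zeta_lv\|_X<\infty .
\]
Define $Y_\sigma$ in the same way, and put $\|f\|_\sigma=\sup_le^{\sigma l}\|\zeta_lf\|_{C^{2k}}$ for boundary data supported in $t\ge0$.
The properties above hold for $X_\sigma$ and $Y_\sigma$ uniformly in $\sigma$. Set $N_0=2k+8$.

\begin{pp}\label{pp_small}
There is $\rho_0$ such that the following holds for $\rho\ge\rho_0$, $0\le A\le\rho^2$ and $0\le\sigma\le\rho^{-3}$.
If $\|F\|_{Y_\sigma}+\|f\|_\sigma<\rho^{-2N_0}$, then \eqref{eq_v} has a solution $v\in X_\sigma$.
The map $(F,f)\mapsto v$ is holomorphic, vanishes at zero, preserves real functions and has Lipschitz constant at most $\rho^{N_0}$.
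For two media and the same $A,F,f$,
\begin{equation}\label{eq_lipc}
\|v^{(1)}-v^{(2)}\|_{X_\sigma}\le\|\fc^{(1)}-\fc^{(2)}\|_{C^{2k}} .
\end{equation}
\end{pp}

\begin{proof}
By Lemma \ref{lm_par}, the Dirichlet solution operator $G_A:Y_\sigma\to X_\sigma$ of $P_A$ has norm at most $C\rho^{2k+4}$.
The norm of $P_A:X_\sigma\to Y_\sigma$ is at most $C\rho^2$.
Extend $f$ along the normals and cut it off, obtaining $\tilde f$ with $\|\tilde f\|_{X_\sigma}\le C\|f\|_\sigma$. We solve
\begin{equation}\label{eq_fix}
v=\tilde f+G_A(F-P_A\tilde f)+G_A\beta\ddt(v^2).
\end{equation}
The first two terms have norm at most $C\rho^{2k+6}(\|F\|_{Y_\sigma}+\|f\|_\sigma)$.
On the ball of radius $\rho^{-N_0}$, the last term has Lipschitz constant at most $C\rho^{-4}$.
For large $\rho_0$, the contraction principle on this ball gives the solution and its dependence on the data.
Next, $d=v^{(1)}-v^{(2)}$ vanishes on the boundary and satisfies
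\[
P_A^{(1)}d=\beta^{(1)}\ddt\big((v^{(1)}+v^{(2)})d\big)-(P_A^{(1)}-P_A^{(2)})v^{(2)}+(\beta^{(1)}-\beta^{(2)})\ddt\big((v^{(2)})^2\big).
\]
By \eqref{eq_w}, the last two terms have norm at most $C\rho^{2-N_0}\|\fc^{(1)}-\fc^{(2)}\|_{C^{2k}}$ in $Y_\sigma$.
Applying $G_A^{(1)}$ and absorbing the first term proves \eqref{eq_lipc}.
\end{proof}

\subsection{Construction of the input}\label{subsec_input}
In case (P) fix a nonempty open set $\Gamma'\Subset\Gamma$. In case (F) put $\Gamma'=\pO$ and $K=\bO$.
Fix $S$ so that $S-5$ exceeds the intrinsic diameter of $(\bO,3R\diff x^2)$, and let
\[
Z=[2,2S-2]\times\overline{\Gamma'}.
\]
Choose a real $\psi\in C_0^\infty((1,2S-1)\times\Gamma)$ with $\psi=1$ on $Z$.
Let $e_l$ be a real orthonormal basis of eigenfunctions of the Laplacian on the closed $n$-dimensional manifold $(\R/2S\mathbb Z)\times\pO$.
Let $\mathcal B_\rho$ be the set of functions $\psi e_l$ for which the eigenvalue is at most $\rho^2$.
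It has at most $C\rho^n$ elements, each of $C^{2k}$ norm at most $C\rho^{2k+n}$.
A \emph{probe} is a function
\[
f=\eta(f_1+f_2+f_3),\qquad f_i\in\mathcal B_\rho\cup\{0\},\qquad \eta=\rho^{-22N_0}.
\]
Finally, fix $\chi\in C_0^\infty((0,4))$ with $0\le\chi\le1$ and $\chi=1$ on $[1,3]$.

We take $\rho_0$ to be a large power of two.
The input consists of consecutive \emph{stages} $\rho=\rho_0,2\rho_0,4\rho_0,\dots$.
The stage $\rho$ consists of consecutive \emph{blocks} of length $\rho^4$.
A block has an initial level $A$, a final level $A'$ and a probe $f$.
With time measured from the start of the block, we set
\[
h=-A\quad\text{for }0\le t\le3,\qquad
h=-A'+(A'-A)\chi(t)+\rho^2f(t/\rho,x)\quad\text{for }1\le t\le\rho^4 .
\]
The two formulas agree for $1\le t\le3$, and $h=-A'$ near the end of the block.
The first level is $0$.
Each stage begins with blocks that have $f=0$ and $A'=A+\rho^{-3N_0}$, until the level $\rho^2$ is reached.
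It then has one block with $A=A'=\rho^2$ for each probe.

The stage $\rho$ ends before the time $\rho^{4N_0}$. Unless it is the first, it begins no earlier than $(\rho/2)^4$.
Hence $h$ has the form stated in Theorem \ref{thm1}.

Let $v_f$ denote the solution of \eqref{eq_v} with $A=\rho^2$, $F=0$ and boundary value $\rho^2f(t/\rho,x)$.

\begin{pp}\label{pp_global}
For every $\fc\in\mathcal C_R$, the problem \eqref{eq_nl} with this input has a global solution $u$.
In the block with $A=A'=\rho^2$ and probe $f$, we have
\begin{equation}\label{eq_block}
|\partial_\nu(u+\rho^2w-v_f)|\le C\rho^Ne^{-\rho/2}\qquad\text{for }1\le t\le\rho^4 .
\end{equation}
\end{pp}

\begin{proof}
We argue by induction on the blocks, measuring time from the start of the current one.
Suppose that $u$ solves the equation on $\R\times\Omega$, has boundary value $h$ for $t\le0$ and $-A$ for $t\ge0$, and satisfies
\begin{equation}\label{eq_ind}
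\|\chi(u+Aw)\|_X\le e^{-\rho/2}.
\end{equation}
For the first block we take $u=0$.
Put $\tilde v=\chi(u+A'w)$. The function $P_{A'}\tilde v-\beta\ddt(\tilde v^2)$ vanishes for $1<t<3$.
Let $F$ be equal to it for $t<2$, and to zero for $t\ge2$. With $\sigma=\rho^{-3}$ we have
\[
\|F\|_{Y_\sigma}\le C\rho^2\|\tilde v\|_X\le C\rho^2(e^{-\rho/2}+A'-A).
\]
Proposition \ref{pp_small} at the level $A'$ gives a solution $v$ with source $F$ and boundary value $(A'-A)\chi+\rho^2f(t/\rho,x)$.
By uniqueness, $v=\tilde v$ for $t<3$.
We may therefore replace $u$ by $-A'w+v$ for $t>1$.
The new function is a solution, and it has the boundary value $h$ until the end of the block. Moreover,
\[
\|\chi(\cdot-\rho^4)v\|_X\le Ce^{-\sigma\rho^4}\rho^{-N_0}\le e^{-\rho}.
\]
This is \eqref{eq_ind} for the next block, whether its parameter is $\rho$ or $2\rho$.
If $A'=A$, then $\|F\|_{Y_\sigma}\le C\rho^2e^{-\rho/2}$, and \eqref{eq_block} follows from the Lipschitz dependence on $F$.
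\end{proof}

\section{Preliminaries}\label{sec_prelim}
\subsection{The multi-fold linearization}
Fix a stage $\rho$ and write $v_f(t,x)=\rho^2V_f(t/\rho,x)$. Then $V_f$ solves \eqref{eq_scaled} with boundary value $f$.
From here to the end of Section \ref{sec_lin}, the variable $t$ is the slow time of \eqref{eq_scaled}, unless we refer to a block. We set
\[
\fp=(m,\beta,\mu,q)=(2\beta w+\rho^{-2}\alpha,\ \beta,\ \rho^{-1}b,\ q),\qquad
P_\fp=m\ddt-\Delta+q-\nabla\cdot\mu\nabla\dt .
\]
Note that $c\le m\le3R$.
Let $f_1,f_2,f_3$ be smooth boundary data supported in $\operatorname{supp}\psi$.
For nonempty $I\subset\{1,2,3\}$, let $v_I$ be the derivative of $V_{z_1f_1+z_2f_2+z_3f_3}$ at $z=0$, taken once in each $z_i$ with $i\in I$.
These functions vanish for $t\le0$ and solve
\begin{equation}\label{eq_vI}
P_\fp v_I=\beta\ddt\sum_{\emptyset\ne J\subsetneq I}v_Jv_{I\setminus J},\qquad
v_{\{i\}}|_{\R\times\pO}=f_i,\qquad v_I|_{\R\times\pO}=0\ \text{ if }|I|\ge2 .
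\end{equation}
By Lemma \ref{lm_hyp}, this system can also be solved when $\mu=0$.

Now take two media. Denote the corresponding objects by $\fp^{(j)}$ and $v_I^{(j)}$, and let
\[
\dfp=(\dot m,\dot\beta,\dot\mu,\dot q)=\fp^{(2)}-\fp^{(1)},\qquad
\dot P=\dot m\ddt+\dot q-\nabla\cdot\dot\mu\nabla\dt .
\]
Since $\alpha=\rho^2(m-2\beta w)$ and $b=\rho\mu$, it follows from \eqref{eq_w} that
\begin{equation}\label{eq_cp}
\|\fc^{(1)}-\fc^{(2)}\|_{C^l}\le C\rho^2\|\dfp\|_{C^l}\qquad(0\le l\le r_0).
\end{equation}
We linearize at the inviscid coefficients $(m^{(1)},\beta^{(1)},0,q^{(1)})$.
For these we drop the superscript. Thus $P=m\ddt-\Delta+q$, and from now on $v_I$ solves \eqref{eq_vI} with $P$ in place of $P_\fp$.
Let $\dot v_I$ have zero initial and boundary values and solve
\begin{equation}\label{eq_dotv}
P\dot v_I=-\dot Pv_I+\ddt\sum_{\emptyset\ne J\subsetneq I}\big(\dot\beta v_Jv_{I\setminus J}+2\beta\dot v_Jv_{I\setminus J}\big).
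\end{equation}

\begin{lm}\label{lm_taylor}
There is $r_1\ge2k$, depending only on $n$, with the following property.
Let $Q=(0,S')\times\Omega$ and $\|f_i\|_{H^{r_1-1}}\le1$. Then, with $C$ depending on $S'$,
\begin{align}
\|v_I^{(2)}-v_I^{(1)}\|_{H^2(Q)}+\|\dot v_I\|_{H^2(Q)}&\le C\|\dfp\|_{C^{r_1}},\label{eq_t1}\\
\|v_I^{(2)}-v_I^{(1)}-\dot v_I\|_{H^2(Q)}&\le C(\rho^{-1}+\|\dfp\|_{C^{r_1}})\|\dfp\|_{C^{r_1}}.\label{eq_t2}
\end{align}
\end{lm}

\begin{proof}
We use Lemma \ref{lm_hyp} and induction on $|I|$, in Sobolev spaces of high order. Each step loses a bounded number of derivatives.
First, $v_I$ and $v_I^{(j)}$ are bounded.
Subtracting their equations gives $v_I^{(j)}-v_I=O(\rho^{-1}+\|\dfp\|_{C^{r_1}})$.
The difference $d_I=v_I^{(2)}-v_I^{(1)}$ satisfies
\[
P_{\fp^{(1)}}d_I=-\dot Pv_I^{(2)}+\ddt\sum_{\emptyset\ne J\subsetneq I}\Big(\dot\beta v_J^{(2)}v^{(2)}_{I\setminus J}+\beta d_J\big(v^{(1)}_{I\setminus J}+v^{(2)}_{I\setminus J}\big)\Big).
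\]
This equation and \eqref{eq_dotv} give \eqref{eq_t1}, also in higher norms.
In particular, $(P_{\fp^{(1)}}-P)d_I=O(\rho^{-1}\|\dfp\|_{C^{r_1}})$.
Subtracting \eqref{eq_dotv} now gives \eqref{eq_t2}.
\end{proof}

\subsection{The information in the measurement}
Put
\[
\delta=\|\Lambda_{\fc^{(1)}}(h)-\Lambda_{\fc^{(2)}}(h)\|_{L^2((0,T)\times\Gamma)},\qquad \delta_\rho=\delta+e^{-\rho/2}.
\]

\begin{lm}\label{lm_data}
Let $T\ge\rho^{4N_0}$ and $2S\le S'\le\rho^3$. If the $f_i$ are smooth, supported in $Z$ and satisfy $\|f_i\|_{H^{r_1}}\le1$, then
\[
\|\partial_\nu(v_I^{(2)}-v_I^{(1)})\|_{L^2((0,S')\times\Gamma)}\le C\big(\rho^N\delta_\rho+\rho^{-1}\|\dfp\|_{C^{r_1}}\big),
\]
where $C$ depends on $S'$.
\end{lm}

\begin{proof}
Let $\mathcal R(f)=\partial_\nu(V_f^{(2)}-V_f^{(1)})\in L^2((0,S')\times\Gamma)$.
In the block of a probe $f$, the functions $v_f^{(j)}$ vanish during the first two units of time.
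So \eqref{eq_block} on $1\le t\le2$ bounds $\rho^2\partial_\nu(w^{(2)}-w^{(1)})$ in $L^2(\Gamma)$ by $C\rho^N\delta_\rho$.
Using \eqref{eq_block} on the rest of the block, we obtain
\begin{equation}\label{eq_probe}
\|\mathcal R(f)\|\le C\rho^N\delta_\rho\qquad\text{for every probe }f .
\end{equation}

Consider first $f_1,f_2,f_3\in\mathcal B_\rho$.
By Proposition \ref{pp_small}, the function $z\mapsto\mathcal R(\sum z_if_i)$ is holomorphic on the polydisc of radius $\rho^{-5N_0}$.
By \eqref{eq_lipc} and \eqref{eq_cp}, it is bounded there by $C\|\dfp\|_{C^{2k}}$.
By Cauchy's estimates, its mixed difference quotient with step $\eta$ in the variables $z_i$, $i\in I$, differs from the corresponding derivative at $0$ by at most $C\eta\rho^{20N_0}\|\dfp\|_{C^{2k}}$.
This quotient involves only probes. So \eqref{eq_probe} gives
\[
\|\partial_\nu(v_I^{(2)}-v_I^{(1)})\|\le C\big(\rho^N\delta_\rho+\rho^{-2N_0}\|\dfp\|_{C^{2k}}\big).
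\]

For $f_i$ as in the statement, write $f_i=\sum_l c_l\psi e_l$, where $c_l=\langle f_i,e_l\rangle$ and $|c_l|\le1$.
The terms with eigenvalue greater than $\rho^2$ have a sum of norm $O(\rho^{-1})$ in $H^{r_1-1}$, and we estimate their contribution by \eqref{eq_t1}.
By multilinearity, the other terms give at most $C\rho^{3n}$ expressions of the kind just treated.
The claim follows, since $3n+1\le2N_0$.
\end{proof}

We measure the size of the linearized data by
\[
\mD=\sup\big\{\|\partial_\nu\dot v_{\{1,2,3\}}\|_{L^2((0,2S)\times\Gamma)}:\ f_i\text{ smooth},\ \operatorname{supp}f_i\subset Z,\ \|f_i\|_{H^{r_1}}\le1\big\},
\]
where complex $f_i$ are allowed. By \eqref{eq_t1}, we have $\mD\le C\|\dfp\|_{C^{r_1}}$. If $T\ge\rho^{4N_0}$, the two lemmas give
\begin{equation}\label{eq_D}
\mD\le C\rho^N\delta_\rho+C(\rho^{-1}+\|\dfp\|_{C^{r_1}})\|\dfp\|_{C^{r_1}} .
\end{equation}

\subsection{A qualitative estimate}
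To absorb the quadratic term in \eqref{eq_D}, we need to know that $\dfp$ is small. We use the following known result.
Let $Q_1,Q_2\in C^3(\bO)$ be nonnegative.
Suppose that the Dirichlet-to-Neumann maps of $-\Delta+Q_j$ agree on $\Gamma'$ for all data supported in $\Gamma'$.
If $\Gamma'=\pO$, or if $\Omega$ is convex and $Q_1=Q_2$ near $\pO$, then $Q_1=Q_2$.
For $n\ge3$ the two cases are proved in \cite{SyU} and \cite{AU}. For $n=2$ both follow from \cite{IUY}.

\begin{lm}\label{lm_qual}
For every $\vep_0>0$ there is $\delta_0>0$ such that, for media in $\mathcal C_R$, the inequality $\delta+1/T\le\delta_0$ implies $\|\dot\beta\|_{L^\infty}+\|\dot q\|_{L^\infty}\le\vep_0$.
\end{lm}

\begin{proof}
Otherwise there is a sequence of pairs of media with $\delta\to0$ and $T\to\infty$ that violate the conclusion.
We may assume that they converge in $C^{r_0-1}$, and we denote the limits by $\fc^{(1)},\fc^{(2)}$.
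Along the sequence choose stages $\rho\to\infty$ so slowly that $T\ge\rho^{4N_0}$ and $\rho^N\delta_\rho\to0$.

Fix $f_1$ supported in $Z$. By Lemma \ref{lm_hyp} and compactness, $v^{(j)}_{\{1\}}$ converges in $H^2$ on bounded time intervals to the solution of
\[
(2\beta^{(j)}w^{(j)}\ddt-\Delta+q^{(j)})v=0
\]
with boundary value $f_1$ and zero initial data. This limit satisfies $e^{-t}v\in H^2(\R\times\Omega)$.
By Lemma \ref{lm_data}, the two limits have the same normal derivative on $(0,\infty)\times\Gamma$.

Take $f_1$ to be the product of a nonzero nonnegative function of $t$ and a function of $x$, and apply the Laplace transform.
The Dirichlet-to-Neumann maps of the potentials $q^{(j)}+2s^2\beta^{(j)}w^{(j)}$ then agree on $\Gamma'$ for $s>1$, and by analyticity for all real $s$.
Taking $s=0$ gives $q^{(1)}=q^{(2)}$, and hence $w^{(1)}=w^{(2)}$.
In case (P), the potentials with $s=1$ therefore agree near $\pO$.
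Taking $s=1$ gives $\beta^{(1)}=\beta^{(2)}$, a contradiction.
\end{proof}

\section{Geometric optics constructions}\label{sec_goc}
\subsection{The rays}
Let $\mathcal M$ be the closure in $C^4(\bO)$ of the set of all functions $m=2\beta w+\rho^{-2}\alpha$ that occur above. It is compact.
We extend $\log m$ to a compactly supported function on $\R^n$ by a fixed linear extension operator, and extend the other coefficients linearly as well.
Let $g=m\diff x^2$, and let $d_g$ be the intrinsic distance of $(\bO,g)$.
For $\theta\in S^{n-1}$, let $\gamma_{x,\theta}$ be the geodesic of unit $g$-speed that starts at $x$ in the direction $\theta$.

\begin{lm}\label{lm_rays}
Let $m_*\in\mathcal M$ and $x_*\in\Omega\cup\Gamma'$.
There are a connected open set $U\subset\R^n$ that contains $x_*$ and meets $\pO$, a smooth map $\Theta:U\to S^{n-1}$, and constants $\ell,c_1>0$ and $0<\phi_0<\pi/10$ with the following properties.
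Let $m\in\mathcal M$ be close to $m_*$, let $x\in U\cap\bO$, and let $\theta,\theta'$ make angles at most $5\phi_0$ with $\Theta(x)$.
Then there is $\tau=\tau(x,\theta)\in[0,S-4]$ such that, for $-2\ell\le s\le\tau+\ell$:
\begin{itemize}
\item[(a)] $\gamma_{x,\theta}(s)$ lies in $\Omega$ for $s<\tau$, in a fixed compact subset of $\Gamma'$ for $s=\tau$, and outside $\bO$ for $s>\tau$. Moreover, $\dist(\gamma_{x,\theta}(s),\pO)\ge c_1|s-\tau|$.
\item[(b)] $|\gamma_{x,\theta}(s)-\gamma_{x,\theta'}(s)|\ge c_1|s||\theta-\theta'|$.
\item[(c)] $d_g(\gamma_{x,\theta'}(-\ell),\gamma_{x,\theta}(\tau))\ge\tau-\ell+c_1$.
\end{itemize}
\end{lm}

\begin{proof}
We first find a geodesic $\gamma_*:[0,\tau_*]\to\bO$ of $m_*\diff x^2$ from $x_*$ to a point $y_*\in\Gamma'$ with three properties.
It meets $\pO$ only at $y_*$, and transversally. It is the unique shortest path in $\bO$ between its ends. It has no pair of conjugate points.

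If $x_*\in\Gamma'$, take $\tau_*=0$ and the outer normal direction. Now let $x_*\in\Omega$.
In case (F), let $y_*$ be a boundary point nearest to $x_*$.
A shortest path from $x_*$ to $y_*$ meets $\pO$ only at $y_*$ and is normal there, so it is unique.
Its continuation slightly beyond $y_*$ still minimizes length in $\R^n$, because any competing path has to cross $\pO$.
Hence it has no conjugate points on $[0,\tau_*]$.

In case (P), we have $\partial_\nu w\ge0$ by \eqref{eq_w}, and $\alpha,\beta$ are constant near $\pO$.
Thus $\partial_\nu m_*\ge0$, and $\pO$ is strictly convex for $m_*\diff x^2$.
Choose a slightly larger domain $\Omega_1$ such that $\bO_1\setminus\Omega$ is foliated by strictly convex hypersurfaces.
Shortest paths in $\bO_1$ between interior points are interior geodesics.
A geodesic from $x_*$ that reaches $\pO$ crosses it transversally, and does not return while it stays in $\bO_1$.
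Join $x_*$ by shortest paths to points of $\Omega_1\setminus\bO$ that converge to some $y\in\Gamma'$.
A subsequence converges to a geodesic ending at $y$, which meets $\pO$ only there.
Hence the exit points converge to $y$, and one of them lies in $\Gamma'$.
Let $\gamma_*$ be the part of that path in $\bO$.
It minimizes length beyond its endpoint, so it has the required properties.

Choose $\ell$ so small that $\gamma_*$, continued to $[-3\ell,\tau_*+3\ell]$, has no conjugate points and meets $\pO$ only at $y_*$.
Consider $m=m_*$ and $x=\gamma_*(s')$ with $0\le s'\le\tau_*$, and let $\theta=\theta'$ be the direction of $\gamma_*$ at $x$.
Then (a) holds with $\tau=\tau_*-s'$.
The map $\theta'\mapsto(\gamma_{x,\theta'}(s)-x)/s$ is an immersion at $\theta$ for each $s$ in question, including $s=0$.
Finally,
\[
d_g(\gamma_*(s'-\ell),y_*)>\tau-\ell .
\]
Otherwise we could go from $x_*$ to $\gamma_*(s')$, back to $\gamma_*(s'-\ell)$ and on to $y_*$ with total length at most $\tau_*$, contradicting uniqueness.

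These facts hold uniformly in $s'$ and persist under small changes of $m,x,\theta,\theta'$. The immersion property gives (b).
So we can take for $U$ a thin neighborhood of $\gamma_*([0,\tau_*])$, for $\Theta$ a smooth approximation of its direction field, and $\phi_0$ small.
\end{proof}

\subsection{The interaction of four waves}\label{subsec_four}
We work in the setting of Lemma \ref{lm_rays}, and define
\[
\mX f(x,\theta)=\int_0^{\tau(x,\theta)}f(\gamma_{x,\theta}(s))\diff s .
\]
Let $x_0\in U\cap\bO$ and $\phi\in[\phi_0,2\phi_0]$. Let $\theta,\theta^\perp$ be orthonormal, with the angle between $\theta$ and $\Theta(x_0)$ at most $2\phi_0$. We choose the directions and frequencies
\begin{gather*}
\theta_0=\theta_1=\theta,\qquad \theta_2=\theta\cos\phi+\theta^\perp\sin\phi,\qquad\theta_3=\theta\cos\phi-\theta^\perp\sin\phi,\\
\omega_0=1-\cos\phi,\qquad\omega_1=-1-\cos\phi,\qquad\omega_2=\omega_3=1 .
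\end{gather*}
They satisfy
\begin{equation}\label{eq_res}
\omega_0=\omega_1+\omega_2+\omega_3,\qquad \sum_{i=0}^3\omega_i\theta_i=0 .
\end{equation}
For $1\le i<j\le3$ put $\sigma_{ij}=\dfrac{(\omega_i+\omega_j)^2}{\omega_i\omega_j(1-\theta_i\cdot\theta_j)}$. Then
\begin{equation}\label{eq_sigma}
\sigma_{12}+\sigma_{13}+\sigma_{23}=-\frac{2\cos^2\phi}{\sin^2\phi}+\frac{2}{\sin^2\phi}=2 .
\end{equation}
We write $\mX_lf=\sum_{i=0}^3\omega_i^l\,\mX f(x_0,\theta_i)$.
Let $|\cdot|_r$ be the $C^r$ norm on a compact subset of $\Omega\cup\Gamma'$ that contains a fixed neighborhood in $\bO$ of all the rays in Lemma \ref{lm_rays}. Set
\[
\mE=\lambda^2|\dot\mu|_r+\lambda|\dot m|_r+|\dot\beta|_r+\lambda^{-1}\|\dfp\|_{C^r(\bO)} .
\]

\begin{pp}\label{pp_four}
For all $\lambda\ge1$,
\begin{equation}\label{eq_four}
\Big|-\frac{\lambda^2}{2}\mX_2\dot\mu-\frac{\ii\lambda}{2}\mX_1\Big(\frac{\dot m}{m}\Big)+\frac{2\dot\beta(x_0)}{\beta(x_0)}+\frac{\ii}{2\lambda}\mX_{-1}\Big(\frac{\dot q}{m}\Big)\Big|
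\le C(\lambda^N\mD+\lambda^{-1/4}\mE).
\end{equation}
The constant is uniform in $\theta,\theta^\perp,\phi$, for $m$ near $m_*$, and for $x_0$ in a compact subset of $U\cap\bO$.
\end{pp}

\begin{proof}
We may assume that $\lambda$ is large.
Moving $x_0$ by $O(\lambda^{-1/4})$ changes the left-hand side by $O(\lambda^{-1/4}\mE)$. So we may also assume that
\begin{equation}\label{eq_depth}
\dist(x_0,\pO)\ge\lambda^{-1/4}.
\end{equation}
Let $Q=(0,2S)\times\Omega$, $\Sigma=(0,2S)\times\pO$ and $p=(S,x_0)$.
To keep track of first variations, we use a symbol $\iota$ with $\iota^2=0$, and write
\[
\bP=P+\iota\dot P,\qquad \bbeta=\beta+\iota\dot\beta,\qquad \bv_I=v_I+\iota\dot v_I .
\]
Then \eqref{eq_vI} and \eqref{eq_dotv} together read
\begin{equation}\label{eq_dual}
\bP\bv_i=0,\qquad \bP\bv_{ij}=2\bbeta\ddt(\bv_i\bv_j),\qquad
\bP\bv_{123}=2\bbeta\ddt(\bv_1\bv_{23}+\bv_2\bv_{13}+\bv_3\bv_{12}).
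\end{equation}
Solving an equation for $\bP$ means solving two equations for $P$. So Lemma \ref{lm_hyp} and finite speed of propagation apply to $\bP$.

Our approximate solutions depend on an order of accuracy $J$.
We call $F_0+\iota F_1$ \emph{negligible} if, for any prescribed $l$, a large enough $J$ gives
$\|F_0\|_{H^l}\le C\lambda^{-l}$ and $\|F_1\|_{H^l}\le C\lambda^{-l}\|\dfp\|_{C^r}$, with $r$ depending on $J$ and $l$.
The argument has finitely many steps. At the end we only need an error $O(\lambda^{-n-2}\|\dfp\|_{C^r})$ in one integral, so $J$ and $r$ can be fixed in terms of $n$.

\smallskip
\noindent\textbf{Step 1. Gaussian beams.}
Fix $i\in\{0,1,2,3\}$, and write $\omega=\omega_i$ and $\tau_i=\tau(x_0,\theta_i)$. Let
\[
x_i(t)=\gamma_{x_0,\theta_i}(S-t)\quad\text{for } S-\tau_i-\ell\le t\le S+2\ell,\qquad y=x-x_i(t).
\]
This ray enters $\Omega$ at time $S-\tau_i$ and passes through $x_0$ at time $S$.
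The standard construction of Gaussian beams, see \cite{Ral} and \cite[Chapter 2]{KKL}, gives a phase $\Phi=\Phi_i$ such that, for small $y$,
\[
\operatorname{Im}\Phi\ge c|y|^2,\qquad m(\dt\Phi)^2-\nabla\Phi\cdot\nabla\Phi=O(|y|^J),
\]
and such that $\Phi=0$ and $\diff\Phi=\omega(1,-mx_i'(t))$ on the ray. In particular, $\diff\Phi(p)=\omega(1,\sqrt m\,\theta_i)$.
The Taylor coefficients of $\Phi$ solve ordinary differential equations on a bounded interval, so all bounds are uniform. We have
\[
P(e^{\ii\lambda\Phi}a)=e^{\ii\lambda\Phi}\big(\lambda^2O(|y|^J)a+\ii\lambda\mathcal Ta+Pa\big),\qquad
\mathcal T=2(m\dt\Phi\,\dt-\nabla\Phi\cdot\nabla)+m\ddt\Phi-\Delta\Phi .
\]
On the ray, the vector field in $\mathcal T$ is tangent and equals $2m\omega\frac{\diff}{\diff t}$.
By transversality, $\Sigma$ is a graph $t=t_*(y)$ near the entry point.
In the coordinates $(t-t_*(y),y)$, the equation $\mathcal Ta=F$ modulo $O(|y|^J)$ is a system of linear ordinary differential equations for the Taylor coefficients of $a$ in $y$.
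So we can solve it with prescribed values on $\Sigma$ modulo $O(|y|^J)$.

In this way we construct $a=\sum_{l=0}^J\lambda^{-l}a^{(l)}$, with $a=1$ on $\Sigma$, such that $P(e^{\ii\lambda\Phi}a)=0$ to high order.
On the ray, $c\le|a^{(0)}|\le C$.
We then construct $\dot a=\sum_{l=-2}^J\lambda^{-l}\dot a^{(l)}$ such that $P(e^{\ii\lambda\Phi}\dot a)=-\dot P(e^{\ii\lambda\Phi}a)$ to high order.
On $\Sigma$ we prescribe $\dot a=0$ if $i\ge1$, and $e^{\ii\lambda\Phi}\dot a=-\dot\mu\,\dt(e^{\ii\lambda\Phi}a)$ if $i=0$.

The amplitude $\dot a$ is linear in $(\dot\mu,\dot m,\dot q)$, so we can treat these three functions separately.
On the ray, their leading contributions to $e^{-\ii\lambda\Phi}\dot P(e^{\ii\lambda\Phi}a)$ are
\[
\ii\lambda^3\omega^3m\dot\mu\,a^{(0)},\qquad-\lambda^2\omega^2\dot m\,a^{(0)},\qquad\dot q\,a^{(0)}.
\]
We divide by $-2\ii\lambda m\omega a^{(0)}$ and integrate from the entry point. With the index $i$ restored, this gives
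\begin{equation}\label{eq_Xi}
\begin{gathered}
\dot a_i(p)=a_i^{(0)}(p)\,\Xi_i+O(\lambda^{-1}\mE),\\
\Xi_i=\mX\Big(-\frac{\lambda^2\omega_i^2}{2}\dot\mu-\frac{\ii\lambda\omega_i}{2}\frac{\dot m}{m}+\frac{\ii}{2\lambda\omega_i}\frac{\dot q}{m}\Big)(x_0,\theta_i).
\end{gathered}
\end{equation}
The boundary value for $i=0$ contributes $O(\lambda|\dot\mu|_r)$, which is part of the error.
After the entry point, the Taylor coefficients depend only on the jets of $\dfp$ along the ray in $\bO$.
So by \eqref{eq_depth}, $\dot a_i$ and its derivatives are $O(\mE)$ within distance $O(\lambda^{-1/3})$ of $p$.

Let $\tilde\bv_i$ be $e^{\ii\lambda\Phi_i}(a_i+\iota\dot a_i)$ multiplied by two cutoffs.
The first is a function of $\lambda^{1/3}y$ that equals $1$ for $|y|\le\lambda^{-1/3}$ and $0$ for $|y|\ge2\lambda^{-1/3}$.
Its derivatives produce negligible terms, since they come with a factor $e^{-c\lambda^{1/3}}$.
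The second equals $1$ for $t\le S+\ell$ and vanishes for $t$ near or beyond $S+2\ell$.
By (a), $\tilde\bv_i$ extends by zero to a smooth function on $\bar Q$.
Let $f_i$ be the trace on $\Sigma$ of its part without $\iota$.
Then $f_i$ is supported within distance $O(\lambda^{-1/3})$ of the entry point, hence in $Z$, and $\|f_i\|_{H^{r_1}}\le C\lambda^{r_1}$.
We use $f_1,f_2,f_3$ as the data in \eqref{eq_dual}. We also let $\bv_0$ solve
\[
\bP\bv_0=0,\qquad \bv_0|_\Sigma=f_0-\iota\dot\mu\,\dt f_0,\qquad \bv_0=0\text{ for }t\le0 .
\]

\smallskip
\noindent\textbf{Step 2. Causality.}
Let $y_0=\gamma_{x_0,\theta}(\tau_0)$ and
\[
W=\{(t,x)\in\bar Q:\ t+d_g(x,y_0)\ge S+\tau_0+c_1/2\}.
\]
This set contains the causal future of each of its points, and it misses a fixed neighborhood of $p$.
Write $F\equiv F'$ if $F-F'$ is the sum of a negligible function and a function supported in $W$.
This relation is preserved by differentiation and by multiplication with functions whose Sobolev norms grow polynomially in $\lambda$.
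By finite speed of propagation, it is also preserved by the forward Dirichlet solution operator of $\bP$.

By (c), the support of $\tilde\bv_i$ lies in $W$ for $t\ge S+\ell$.
Since $|y|^Je^{-c\lambda|y|^2}=O(\lambda^{-J/2})$, we get $\bP\tilde\bv_i\equiv0$.
The traces of $\bv_i$ and $\tilde\bv_i$ differ by a negligible function. Therefore
\begin{equation}\label{eq_equiv}
\bv_i\equiv\tilde\bv_i,\qquad i=0,1,2,3 .
\end{equation}

\smallskip
\noindent\textbf{Step 3. The second-order waves.}
Let $1\le i<j\le3$, and write $\xi=(t-S,x-x_0)$. By (b),
\begin{equation}\label{eq_sep}
|x-x_i(t)|+|x-x_j(t)|\ge c|\xi| .
\end{equation}
So $\tilde\bv_i\tilde\bv_j$ is supported where $|\xi|\le C\lambda^{-1/3}$. This set does not meet $\Sigma$, by \eqref{eq_depth}.
At $p$, the coefficient of $\lambda^2$ in $e^{-\ii\lambda(\Phi_i+\Phi_j)}Pe^{\ii\lambda(\Phi_i+\Phi_j)}$ is
\[
m|\omega_i\theta_i+\omega_j\theta_j|^2-m(\omega_i+\omega_j)^2=-2m\omega_i\omega_j(1-\theta_i\cdot\theta_j)\ne0 .
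\]
Hence we can solve the second equation in \eqref{eq_dual} near $p$ to high order by repeated division by this coefficient.
Multiplying by the same cutoffs, we obtain a function $\tilde\bv_{ij}$ with phase $\Phi_i+\Phi_j$ and amplitude $a_{ij}+\iota\dot a_{ij}$.
It vanishes on $\Sigma$, and $\bP\tilde\bv_{ij}-2\bbeta\ddt(\tilde\bv_i\tilde\bv_j)$ is negligible.
By Step 2, $\bv_{ij}\equiv\tilde\bv_{ij}$.

The conjugate of $\lambda^{-2}\dot P$ has coefficients of size $O(\lambda|\dot\mu|_r+|\dot m|_r+\lambda^{-2}|\dot q|_r)=O(\lambda^{-1}\mE)$.
Thus $a_{ij}=O(1)$ and $\dot a_{ij}=O(\mE)$, together with their derivatives, and
\begin{equation}\label{eq_aij}
a_{ij}+\iota\dot a_{ij}=\frac{\bbeta}{m}\,\sigma_{ij}(a_i+\iota\dot a_i)(a_j+\iota\dot a_j)+O(\lambda^{-1})+\iota\,O(\lambda^{-1}\mE)\qquad\text{at }p .
\end{equation}

\smallskip
\noindent\textbf{Step 4. The integral identity.}
The transpose of $\bP$ is obtained by reversing time. So $\bz(t,x)=\bv_0(2S-t,x)$ solves the transposed equation and vanishes near $t=2S$.
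By the choice of its boundary value, $(1-\iota\dot\mu\dt)\bz=f_0(2S-t,x)$ on $\Sigma$.
Since $\bv_{123}$ vanishes on $\Sigma$ and near $t=0$, Green's formula gives
\begin{equation}\label{eq_green}
\int_Q(\bP\bv_{123})\,\bz=-\int_\Sigma\big((1+\iota\dot\mu\dt)\partial_\nu\bv_{123}\big)\bz=-\int_\Sigma\partial_\nu\bv_{123}\;f_0(2S-t,x).
\end{equation}
The coefficient of $\iota$ on the right is $O(\lambda^N\mD)$.

By finite speed of propagation, $t+d_g(x,y_0)\le S+\tau_0+O(\lambda^{-1/3})$ on the support of $\bz$. Thus $\bz$ vanishes on $W$.
On the left of \eqref{eq_green} we insert \eqref{eq_dual}. Up to negligible terms, we may replace $\bv_i$ and $\bv_{ij}$ by $\tilde\bv_i$ and $\tilde\bv_{ij}$.
The integrand is then supported near $p$. There, by \eqref{eq_equiv}, we may also replace $\bz$ by $\tilde\bv_0(2S-t,x)$.
The resulting integral has the phase
\[
\Psi=\Phi_1+\Phi_2+\Phi_3+\Phi_0(2S-t,x).
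\]
By \eqref{eq_res} and \eqref{eq_sep}, we have $\Psi(p)=0$, $\diff\Psi(p)=0$ and $\operatorname{Im}\Psi\ge c|\xi|^2$.
Substitute $\xi=\lambda^{-1/2}\xi'$ and expand the phase and the amplitudes at $p$.
Using \eqref{eq_sigma}, \eqref{eq_Xi} and \eqref{eq_aij}, we find that the coefficient of $\iota$ on the left of \eqref{eq_green} is
\[
\lambda^{2-\frac{n+1}{2}}\,\mathcal G\Big(\sum_{i=0}^3\Xi_i+\frac{2\dot\beta(x_0)}{\beta(x_0)}+O(\lambda^{-1/2}\mE)\Big),
\]
where
\[
\mathcal G=-\frac{4\omega_0^2\beta(x_0)^2}{m(x_0)}\prod_{i=0}^3a_i^{(0)}(p)\int_{\R^{n+1}}e^{\frac{\ii}{2}\Psi''(p)\xi'\cdot\xi'}\diff\xi' .
\]
The last integral has modulus $(2\pi)^{(n+1)/2}|\det\Psi''(p)|^{-1/2}$. So $|\mathcal G|\ge c$, and \eqref{eq_four} follows.
\end{proof}

\section{The recovery from the linearized measurements}\label{sec_lin}
\begin{pp}\label{pp_lin}
There are $r$, depending only on $n$, and constants $\vartheta\in(0,1)$ and $C$, uniform over $\mathcal C_R$ and independent of $\rho$, such that
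\[
\|\dfp\|_{L^\infty(K)}\le C\,\mD^{\vartheta}\,\|\dfp\|_{C^r(\bO)}^{1-\vartheta}.
\]
\end{pp}

The proof occupies this section.
We call a function depending on $\dfp$ \emph{controlled} if, on each compact subset of its domain, it is bounded by $C\mD^\vartheta\|\dfp\|_{C^r}^{1-\vartheta}$ for some $C$ and $\vartheta\in(0,1)$.
Since $\mD\le C\|\dfp\|_{C^{r_1}}$, we may always decrease $\vartheta$ and increase $r$. We use two rules.
\begin{itemize}
\item[(R1)] Suppose that $|F|\le C(\lambda^NF'+\lambda^{-1/4}\|\dfp\|_{C^r})$ for all $\lambda\ge1$, where $F'$ is controlled. Then $F$ is controlled, as we see by optimizing in $\lambda$.
\item[(R2)] If $F$ is controlled, so are its derivatives of any fixed order $l$. This follows from the local interpolation inequality $\|F\|_{C^l}\le C\|F\|_{C^0}^{1/2}\|F\|_{C^{2l}}^{1/2}$, because every $F$ considered below satisfies $\|F\|_{C^{2l}}\le C\|\dfp\|_{C^r}$ with $r$ depending only on $l$ and $n$. In the same way, control in $L^2$ implies pointwise control.
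\end{itemize}
These rules are applied a bounded number of times, so $r$ depends only on $n$.

We show in turn that $\dot\mu,\dot m,\dot\beta,\dot q$ are controlled on $\Omega\cup\Gamma'$, which proves the proposition.
Since $\mathcal M$ is compact, it suffices at each step to work on a set $U\cap\bO$ from Lemma \ref{lm_rays}, with $m$ near $m_*$.

Let the angle between $\theta$ and $\Theta(x_0)$ be less than $\phi_0$. For a function $f$ put
\[
F(s)=\mX f(x_0,\theta\cos s+\theta^\perp\sin s),\qquad \mS_\phi F(s)=F(s+\phi)+F(s-\phi).
\]
If we rotate the frame $(\theta,\theta^\perp)$ by an angle $s$ with $|s|\le\phi_0$, then Proposition \ref{pp_four} applies to the rotated frame. For this frame,
\begin{equation}\label{eq_kappa}
\mX_lf=(\mS_\phi+\kappa_l(\phi))F(s),\qquad
\kappa_2=2+2\cos^2\phi,\quad\kappa_1=-2\cos\phi,\quad\kappa_{-1}=\frac{2\cos\phi}{\sin^2\phi}.
\end{equation}
Let $H$ be the generator of the geodesic flow, acting on functions of $(x,\theta)$. Then
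\begin{equation}\label{eq_transport}
H\mX f=-f .
\end{equation}

\subsection{Recovering $\dot\mu$}\label{subsec_mu}
Divide \eqref{eq_four} by $\lambda^2$. By (R1), $\mX_2\dot\mu$ is controlled.
Since $\mS_{2\phi}=\mS_\phi^2-2$, for any function $\kappa$ we have
\begin{equation}\label{eq_alg}
(\mS_{2\phi_0}+\kappa(2\phi_0))-(\mS_{\phi_0}-\kappa(\phi_0))(\mS_{\phi_0}+\kappa(\phi_0))=\kappa(2\phi_0)+\kappa(\phi_0)^2-2 .
\end{equation}
For $\kappa=\kappa_2\ge2$, the right-hand side is at least $4$.
We apply \eqref{eq_alg} to $F$ at $s=0$. By \eqref{eq_kappa}, $\mX\dot\mu$ is controlled.
By (R2) and \eqref{eq_transport}, $\dot\mu$ is controlled.

\subsection{Recovering $\dot m$}
By (R2), $|\dot\mu|_r$ is now controlled.
Put $f=\dot m/m$ and divide \eqref{eq_four} by $\lambda$.
By (R1), the function $(\mS_\phi-2\cos\phi)F(s)$ is controlled. We compute
\[
(\partial_s^2-\partial_\phi^2)\big[(\mS_\phi-2\cos\phi)F(s)\big]=-2\cos\phi\,(F''(s)+F(s)).
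\]
So $F''(0)+F(0)$ is controlled.

Extend $\mX f(x,\cdot)$ to a homogeneous function of degree one.
Its Hessian at $\theta$ annihilates $\theta$, and takes the value $F''(0)+F(0)$ on the pair $(\theta^\perp,\theta^\perp)$.
Since $\theta^\perp$ is arbitrary, the whole Hessian is controlled. Define the vector field
\[
V(x)=m(x)^{-1/2}\,\nabla_\theta\mX f(x,\Theta(x)),\qquad x\in U\cap\bO .
\]
By Taylor's formula and Euler's identity, $\mX f(x,\theta)-\sqrt m\,V\cdot\theta$ is controlled.
Note that $\sqrt m\,V\cdot\theta=g(V,\gamma'_{x,\theta}(0))$. Its derivative along the geodesic flow is half the Lie derivative of $g$ along $V$, evaluated on the velocity.
Applying $H$ and using \eqref{eq_transport}, we find that
\[
f+\frac{V\cdot\nabla m}{2m}+\theta\cdot(\nabla^{\mathrm s}V)\theta
\]
is controlled, where $\nabla^{\mathrm s}V$ is the symmetric part of the Jacobian matrix.
A quadratic form is determined by its values on a spherical cap. Hence the matrix
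\begin{equation}\label{eq_CK}
\nabla^{\mathrm s}V+\Big(f+\frac{V\cdot\nabla m}{2m}\Big)\mathrm{Id}
\end{equation}
is controlled. So is its trace-free part
\[
\mK V=\nabla^{\mathrm s}V-\tfrac1n(\nabla\cdot V)\,\mathrm{Id}.
\]

On $U\cap\pO$ we have $\tau=0$, and so $V=0$.
Extend $V$ by zero to $U$. The extension is locally Lipschitz and vanishes on a ball $B_1\Subset U\setminus\bO$, and $\mK V$ is still controlled.
Let $K_1\subset U$ be compact, and choose a connected open set $U_1\Subset U$ containing $K_1$ and $\bar B_1$. We claim that
\begin{equation}\label{eq_ucp}
\|V\|_{L^2(K_1)}\le C\|\mK V\|_{L^2(U_1)}^{\vartheta}\|V\|_{H^1(U_1)}^{1-\vartheta}.
\end{equation}
Indeed,
\[
\mK^*\mK=-\tfrac12\Delta-(\tfrac12-\tfrac1n)\nabla\nabla\cdot
\]
is an elliptic Lam\'e operator with constant coefficients for every $n\ge2$.
It has a fundamental solution $E_0$ with $\nabla E_0=O(|x|^{1-n})$.
Hence $V'=E_0*\mK^*(1_{U_1}\mK V)$ satisfies $\|V'\|_{L^2(U_1)}\le C\|\mK V\|_{L^2(U_1)}$.
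The field $V''=V-V'$ solves $\mK^*\mK V''=0$ in $U_1$.
It is therefore real analytic, with $|\partial^\gamma V''|\le C^{|\gamma|+1}\gamma!\,\|V''\|_{L^2(U_1)}$ on compact subsets.
Under such bounds, the propagation of smallness for analytic functions \cite{Ves} gives
\[
\|V''\|_{L^2(K_1)}\le C\|V''\|_{L^2(B_1)}^\vartheta\|V''\|_{L^2(U_1)}^{1-\vartheta}.
\]
Since $V''=-V'$ on $B_1$, this proves \eqref{eq_ucp}.

By \eqref{eq_ucp} and (R2), the field $V$ and its first derivatives are controlled on $U\cap\bO$.
Then \eqref{eq_CK} shows that $f$ is controlled, and hence so is $\dot m$.

\subsection{Recovering $\dot\beta$}
Both $|\dot\mu|_r$ and $|\dot m|_r$ are now controlled. By \eqref{eq_four},
\[
|\dot\beta(x_0)|\le C\lambda^N(\mD+|\dot\mu|_r+|\dot m|_r)+C\lambda^{-1/4}\|\dfp\|_{C^r}.
\]
By (R1), $\dot\beta$ is controlled.

\subsection{Recovering $\dot q$}
Multiplying \eqref{eq_four} by $\lambda$, we get
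\[
|\mX_{-1}(\dot q/m)|\le C\lambda^N(\mD+|\dot\mu|_r+|\dot m|_r+|\dot\beta|_r)+C\lambda^{-1/4}\|\dfp\|_{C^r}.
\]
So $\mX_{-1}(\dot q/m)$ is controlled.
We have $\kappa_{-1}(\phi)\ge2$ for $0<\phi\le\pi/4$. The argument of Section \ref{subsec_mu} therefore applies, and shows that $\dot q$ is controlled.
This completes the proof of Proposition \ref{pp_lin}.

\section{The recovery from a single measurement}\label{sec_single}
\begin{proof}[Proof of Theorem \ref{thm1}]
Part (i) is Proposition \ref{pp_global}. We prove (ii).
Let $\vep_1\in(0,1)$ be small, to be chosen in terms of $\vep$ and $n$.
Take $r\ge r_1$ and $\vartheta$ from Proposition \ref{pp_lin}, and choose $M>r_0$ so large that
\[
\varkappa:=\frac{r}{M\vartheta}\le\frac{\vep_1}{12}.
\]
From now on the constants may depend on $\vep_1$ and $R'$. Let
\[
d=\frac1{2R}\|\fc^{(1)}-\fc^{(2)}\|_{L^\infty}\le1,
\]
and assume that $d>0$.
Let $\rho_1\ge\rho_0$ be a large constant, and choose the stage $\rho$ with
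\[
\rho_1d^{-\vep_1}\le\rho<2\rho_1d^{-\vep_1}.
\]
If $T<\rho^{4N_0}$, then
\begin{equation}\label{eq_caseT}
d\le(2\rho_1)^{1/\vep_1}\,T^{-1/(4N_0\vep_1)}.
\end{equation}

Suppose now that $T\ge\rho^{4N_0}$, and let $E=\|\dfp\|_{L^\infty(\Omega)}$.
Until $\rho_1$ is fixed, the constants below do not depend on it. By \eqref{eq_cp} and \eqref{eq_w},
\begin{equation}\label{eq_E}
c\rho^{-3/\vep_1}\le c\rho^{-2}d\le E\le C\big(\|\dot\beta\|_{L^\infty}+\|\dot q\|_{L^\infty}+\rho^{-1}\big).
\end{equation}
We also have $E\le C\|\dfp\|_{L^\infty(K)}$.
This is clear in case (F). In case (P), the only component of $\dfp$ that can be nonzero outside $K$ is $\dot m=2\beta(w^{(2)}-w^{(1)})$, and it is bounded by $C\|\dot q\|_{L^\infty(K)}$.

By elliptic regularity, $\|\dfp\|_{C^M}\le C$. Interpolation gives
\[
\|\dfp\|_{C^r}\le CE^{1-r/M}\le CE^{1-\varkappa}.
\]
Inserting the first of these inequalities in Proposition \ref{pp_lin}, we obtain $E^{1+\varkappa}\le C\mD$.
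Together with \eqref{eq_D}, this gives
\[
1\le C\rho^N\delta E^{-1-\varkappa}+C\rho^Ne^{-\rho/2}E^{-1-\varkappa}+C\rho^{-1}E^{-2\varkappa}+CE^{1-3\varkappa}.
\]
By the lower bound in \eqref{eq_E}, the second and third terms are $O(\rho^{-1/2})$.
By the upper bound in \eqref{eq_E} and Lemma \ref{lm_qual}, the fourth term is small when $\rho_1$ is large and $\delta+1/T$ is small.
We can therefore fix $\rho_1$ and $\delta_0\in(0,1)$ so that these three terms add up to at most $1/2$ whenever $\delta+1/T\le\delta_0$.
In that case $(\rho^{-2}d)^{1+\varkappa}\le C\rho^N\delta$. Since $\rho\le Cd^{-\vep_1}$, it follows that
\begin{equation}\label{eq_cased}
d^{\,1+(N+5)\vep_1}\le C\delta .
\end{equation}
The exponents $N$ and $N_0$ depend only on $n$. So for small $\vep_1$, either of \eqref{eq_caseT} and \eqref{eq_cased} implies \eqref{est_main}.
If $\delta+1/T>\delta_0$, then the right-hand side of \eqref{est_main} is bounded below, and the estimate holds after enlarging $C$.
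\end{proof}

\section{Instability for small data}\label{sec_inst}
\begin{proof}[Proof of Theorem \ref{thm2}]
We may assume that $B_0=\{|x|<2\varrho\}$.
Let $\varphi$ be the polar angle in the $(x_1,x_2)$-plane, and let $O_z=e^{z\mathcal J}$ be the rotation of this plane by the angle $z$.
Choose a real $\psi_0\in C_0^\infty(\{|x|<\varrho\})$ that is invariant under these rotations, vanishes near $x_1=x_2=0$, and has $\max|\psi_0|=1$. Set
\[
\psi_j=j^{-M}\psi_0\cos(j\varphi),\qquad \fc(z)=\fc_0+(\psi_j\circ O_{-z})\,\mathfrak e\quad\text{for }z\in\R .
\]
The functions $\psi_j$ have the stated norms, and for large $j$ all the media $\fc(z)$ lie in one class $\mathcal C_R$ of type (F).
The function $\fc(z)$ has period $2\pi/j$, and the two media in the theorem are $\fc(0)$ and $\fc(\pi/j)$.
Proposition \ref{pp_small} with $A=0$, $\sigma=0$ and $\rho=\rho_0$ gives a solution $u_z$ of \eqref{eq_nl} for the medium $\fc(z)$ and every small $h$.

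Let $\zeta\in C_0^\infty(B_0)$ be real and radial, with $\zeta=1$ for $|x|\le\varrho$.
The diffeomorphism $\Upsilon_z(x)=O_{z\zeta(x)}x$ is the identity near $\pO$, and $\fc(z)\circ\Upsilon_z=\fc(0)$. Its differential is
\[
O_{z\zeta(x)}(\mathrm{Id}+z\mathcal N),\qquad \mathcal N=(\mathcal Jx)(\nabla\zeta)^T .
\]
Since $\mathcal Jx\perp\nabla\zeta$, we have $\mathcal N^2=0$. In particular, $\Upsilon_z$ preserves volume.
It follows that $v=u_z\circ\Upsilon_z$ has the same Cauchy data as $u_z$ and solves
\[
P_0v=\beta\ddt(v^2)+\mathcal Q_zv,\qquad
\mathcal Q_zv=\nabla\cdot\Big(\big[(\mathrm{Id}-z\mathcal N)(\mathrm{Id}-z\mathcal N)^T-\mathrm{Id}\big](\nabla v+b\nabla\dt v)\Big),
\]
where all coefficients are those of $\fc(0)$.

The operator $\mathcal Q_z:X_0\to Y_0$ is a polynomial in $z$. Its norm is at most $C|z|$ for complex $z$ with $|z|\le1$, uniformly in $j$.
Add the term $G_0\mathcal Q_zv$ to \eqref{eq_fix}.
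The resulting map is still a contraction for small $h$ and $|z|<2c$, with $c>0$ independent of $j$.
Its fixed point is holomorphic in $z$ and is bounded in $X_0$ by $C\|h\|_{C^{2k}}$.
For real $z$ it equals $u_z\circ\Upsilon_z$, by uniqueness.

Fix $(t,x)\in(0,\infty)\times\pO$ and put $\mathcal H(z)=\Lambda_{\fc(z)}(h)(t,x)$.
We have shown that $\mathcal H$ extends holomorphically to the disc $|z|<2c$, where it is bounded by $C\|h\|_{C^{2k}}$.
On the real axis it has period $2\pi/j$.
For large $j$, it therefore extends periodically to the strip $|\operatorname{Im}z|\le c$, with the same bound.
Shifting the contour, we see that the coefficient of $e^{\ii ljz}$ in its Fourier series is at most $Ce^{-c|l|j}\|h\|_{C^{2k}}$. Hence
\[
|\mathcal H(0)-\mathcal H(\pi/j)|\le Ce^{-cj}\|h\|_{C^{2k}} . \qedhere
\]
\end{proof}

\begin{remark}\label{rm_linear}
The same proof applies when $\beta=0$ and one of $\alpha,b,q$ is perturbed. No smallness of $h$ is needed then.
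By causality, the two responses differ on $(0,T)$ by at most $Ce^{-cj}\|h\|_{C^{2k}((0,T+1)\times\pO)}$.
Taking $T$ to be a large power of $j$, we see that for the linear equation \eqref{est_main} fails for every input whose $C^{2k}$ norm grows polynomially.
The stability in Theorem \ref{thm1} is thus an effect of the nonlinearity.
\end{remark}

\section{Appendix}\label{sec_apdx}
\subsection{The linear problem at a large static state}
Exponential decay for small solutions of the strongly damped Westervelt equation is well known, see \cite{KL,MW}. We need its dependence on $A$.

\begin{lm}\label{lm_par}
There is $c_0>0$ such that, for $A\ge0$ and $0\le\sigma\le\sigma_A:=c_0/(1+A)$, the problem $P_Av=F$, $v|_{\R\times\pO}=0$ has a solution operator $G_A:Y_\sigma\to X_\sigma$ of norm at most $C(1+A)^{k+2}$.
\end{lm}

\begin{proof}
Let $m_A=\alpha+2A\beta w$, $P_A(s)=s^2m_A+sB+L$ and $\langle s\rangle=1+|s|$.
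For $v\in H^2\cap H_0^1$ with $\|v\|_{L^2}=1$, we have
\[
(P_A(s)v,v)=\mathsf ms^2+\mathsf bs+\mathsf l=\mathsf m(s-s_+)(s-s_-).
\]
Here $\mathsf m$ is comparable to $1+A$, and $\mathsf b$ and $\mathsf l$ are both comparable to $\|\nabla v\|_{L^2}^2\ge c$.
If the roots are real, then they are negative and their reciprocals add up to $-\mathsf b/\mathsf l$. So $s_\pm\le-\mathsf l/\mathsf b\le-c$.
Otherwise $\operatorname{Re}s_\pm=-\mathsf b/(2\mathsf m)$ and $|s_\pm|^2=\mathsf l/\mathsf m<4\mathsf l^2/\mathsf b^2\le C$.
For small $c_0$, we get $\operatorname{Re}s_\pm\le-4\sigma_A$ and $|\operatorname{Im}s_\pm|\le C$ in both cases.
For $\operatorname{Re}s\ge-2\sigma_A$ it follows that $|s-s_\pm|\ge c\sigma_A\langle s\rangle$. Hence, for all $v\in H^2\cap H^1_0$,
\begin{equation}\label{eq_L2}
\|v\|_{L^2}\le C(1+A)\langle s\rangle^{-2}\|P_A(s)v\|_{L^2}.
\end{equation}

In this half-plane $|1+sb|\ge c\langle s\rangle$, and the equation $P_A(s)v=F$ reads
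\[
-\Delta v=(1+sb)^{-1}\big(F-s^2m_Av-qv+s\nabla b\cdot\nabla v\big).
\]
So $P_A(s)$ is Fredholm of index zero, and by \eqref{eq_L2} it has a holomorphic inverse.
Elliptic regularity, with the first-order term absorbed by interpolation, gives
\[
\|v\|_{H^{2j+2}}\le C\big(\langle s\rangle^{-1}\|F\|_{H^{2j}}+(1+A)\langle s\rangle\|v\|_{H^{2j}}\big).
\]
By induction starting from \eqref{eq_L2},
\[
\sum_{j=0}^k\langle s\rangle^{k-j}\|v\|_{H^{2j}}\le C(1+A)^{k+1}\langle s\rangle^{-1}\sum_{j=0}^{k-1}\langle s\rangle^{k-1-j}\|F\|_{H^{2j}} .
\]

For $F\in Y$ with compact support in time, define $G_AF$ by the Laplace transform.
By the Paley--Wiener theorem, $G_AF$ vanishes before the support of $F$.
Plancherel's theorem on the line $\operatorname{Re}s=-2\sigma_A$ gives
\[
\|\zeta_jG_A(\zeta_lF)\|_X\le C(1+A)^{k+1}e^{-2\sigma_A(j-l)}\|\zeta_lF\|_Y ,
\]
and the left-hand side vanishes for $l\ge j+2$.
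Summing over $l$ costs a factor $C/\sigma_A$, which proves the lemma.
\end{proof}

\subsection{The linear problem with small viscosity}
\begin{lm}\label{lm_hyp}
Let $\fp$ be as in Section \ref{sec_prelim}, or let it have $0$ in place of $\mu$.
Let $F$ and $f$ be smooth and vanish for $t\le0$.
Then $P_\fp v=F$, $v|_{\R\times\pO}=f$ has a unique smooth solution that vanishes for $t\le0$.
For $2j\le r_0-2$ and $1\le S'\le\infty$, we have
\[
\|e^{-t}v\|_{H^{2j}((0,S')\times\Omega)}\le C\big(\|e^{-t}F\|_{H^{2j}((0,S')\times\Omega)}+\|e^{-t}f\|_{H^{2j+3}((0,S')\times\pO)}\big),
\]
with $C$ independent of $\rho$.
\end{lm}

\begin{proof}
Uniqueness and causality follow from the energy identity.
After subtracting an extension of $f$ and extending $F$ in time, we may assume that $f=0$ and $S'=\infty$.
Let $\operatorname{Re}s\ge1$, and let $P_\fp(s)\hat v=\hat F$ be the transformed Dirichlet problem. Then
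\[
\operatorname{Re}\big(\bar s(\hat F,\hat v)\big)=\operatorname{Re}s\int_\Omega\big(|s|^2m|\hat v|^2+|\nabla\hat v|^2+q|\hat v|^2\big)\diff x+|s|^2\int_\Omega\mu|\nabla\hat v|^2\diff x .
\]
Thus $\|\hat v\|_{L^2}\le C\|\hat F\|_{L^2}$.
We have $|1+s\mu|\ge c(1+|s|\mu)$ and $|\partial^\gamma\mu|\le C\mu$.
So $(1+s\mu)^{-1}$ and $s(1+s\mu)^{-1}\nabla\mu$ are bounded together with their derivatives, uniformly in $s$ and $\rho$.
As in Lemma \ref{lm_par}, the operator $P_\fp(s)$ is invertible and
\[
\|\hat v\|_{H^{2l+2}}\le C\big(\|\hat F\|_{H^{2l}}+|s|^2\|\hat v\|_{H^{2l}}\big).
\]
By induction,
\[
\sum_{l\le j}|s|^{2j-2l}\|\hat v\|_{H^{2l}}\le C\sum_{l\le j}|s|^{2j-2l}\|\hat F\|_{H^{2l}} .
\]
The theorems of Paley--Wiener and Plancherel give existence and the estimate.
The same bounds hold for every $j$, with constants depending on higher norms of the coefficients. So $v$ is smooth.
\end{proof}

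\end{document}
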